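\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{tikz}

\title{Betti numbers of Kronecker moduli count Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\roots}{roots}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\qa{\mathsf{a}}
\newcommand\qb{\mathsf{b}}
\newcommand\dd{\mathbf{d}}

\begin{document}

\begin{abstract}
The Euler characteristic of the moduli space of stable $(m+2)$-tuples of linear maps $\mathbb{C}^n\to\mathbb{C}^{n-1}$ equals the number of intervals in the $m$-Tamari lattice of size $n$. Astruc, Chapoton, Martinez and Reineke asked for a statistic on these intervals that gives the Betti numbers. We give one for all $m$ and $n$: up to a shift, it is the dinv of the upper end minus the length of a longest chain. The proof places the Tamari polynomials of Ch\^atel and Pons in an algebra of $q$-commuting letters, where their divided difference becomes a conjugation.

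La caract\'eristique d'Euler de l'espace de modules des $(m+2)$-uplets stables d'applications lin\'eaires $\mathbb{C}^n\to\mathbb{C}^{n-1}$ est le nombre d'intervalles du treillis de $m$-Tamari de taille $n$. Nous donnons une statistique sur ces intervalles qui fournit les nombres de Betti, ce qui r\'epond \`a une question d'Astruc, Chapoton, Martinez et Reineke. La preuve repose sur une version non commutative des polyn\^omes de Tamari de Ch\^atel et Pons.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Tamari lattice orders the binary trees of a given size by rotation \cite{HT}. Its intervals were counted by Chapoton \cite{Chap}. Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite{BFP} extended the count to the $m$-Tamari lattices of Bergeron and Pr\'eville-Ratelle \cite{BPR}: in size $n$, there are
\begin{equation}
\label{eq:count}
\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}
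\end{equation}
intervals.

The same numbers occur in algebraic geometry. Let $K_{m,n}$ be the \emph{Kronecker moduli space} of stable $(m+2)$-tuples of linear maps $\mathbb{C}^n\to\mathbb{C}^{n-1}$, up to change of bases. It is a smooth projective variety of dimension $mn(n-1)$ with no odd cohomology. Weist \cite{Weist} computed its Euler characteristic by torus localization, and the result is \eqref{eq:count}.

The Betti numbers of $K_{m,n}$ can be computed by recursions with alternating signs \cite{Drezet,Reineke}, or by the $q$-difference equations of Astruc, Chapoton, Martinez and Reineke \cite{ACMR}. These authors asked for a statistic on $m$-Tamari intervals whose distribution is given by the Betti numbers. On the bijective side, Burcroff, Lee and Mou \cite{BLM} recently related $m$-Tamari intervals to trees and tight gradings. We know of no earlier answer to the question. Our answer uses the two following statistics.

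\begin{Definition}
\label{def:stat}
An element $T$ of the $m$-Tamari lattice of size $n$ is encoded by its \emph{area sequence} $(a_1,\dots,a_n)$, where $a_1=0$ and $0\le a_{i+1}\le a_i+m$. We set
\begin{align}
\score(p)&:=\max\bigl(0,\min(m+p,\,m+1-p)\bigr),\\
\dinv(T)&:=\sum_{i<j}\score(a_i-a_j).\label{eq:dinv}
\end{align}
For $S\le T$, the \emph{distance} $\dist(S,T)$ is the number of steps in a longest chain from $S$ to $T$.
\end{Definition}

The statistic dinv comes from the theory of $q,t$-Catalan numbers, see Loehr \cite{Loehr}. It was first paired with the distance in the conjectures of \cite{BPR} on diagonal harmonics, which we do not use. Our result is the following.

\begin{Theorem}
\label{thm:main}
Let $m,n\ge1$. The Betti number $b_{2i}(K_{m,n})$ is the number of intervals $[S,T]$ of the $m$-Tamari lattice of size $n$ such that
\begin{equation}
m\binom n2+\dinv(T)-\dist(S,T)=i.
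\end{equation}
\end{Theorem}

The starting point is an idea of Ch\^atel and Pons \cite{CP}. They encode an interval $[S,T]$ by an \emph{interval-poset}, fix $T$, and add the decreasing relations one vertex at a time. Each vertex acts by a divided difference, and the result is a polynomial $\B_T$ that counts the elements below $T$. This suits our problem because dinv depends on $T$ alone. We record $T$ as a word in $q$-commuting letters, and we show that the divided difference is then the conjugation by one fixed element. It follows that the generating function of intervals is a quotient of two series. These turn out to be two minors of a matrix whose Gauss decomposition is given by Harder--Narasimhan filtrations.

Section \ref{sec:def} describes the $m$-Tamari order on forests, the polynomials $\B_T$ and the spaces $K_{m,n}$. Section \ref{sec:proof} contains the noncommutative computation and ends with the proof of Theorem \ref{thm:main}. Apart from standard facts, we rely on two published results, stated as Theorems \ref{thm:HN} and \ref{thm:CM}. Section \ref{sec:final} gives a combinatorial consequence and discusses a simpler statistic that fails.

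\section{Definitions of Tamari polynomials and Kronecker moduli}
\label{sec:def}

Throughout, $m\ge1$ is fixed, $k:=m+2$, and $(q)_n:=(1-q)\cdots(1-q^n)$.

\subsection{Forests and $m$-Tamari order}

By a \emph{forest} we mean a plane forest whose vertices are labelled by consecutive positive integers in preorder. We view it as a poset, where $w\prec v$ if $w$ is a proper descendant of $v$. These posets are the decreasing forests of \cite{CP}: in the corresponding binary search tree, $w\prec v$ means that $w$ lies in the right subtree of $v$. We write $p_T(w)$ for the parent of $w$ in $T$, with $p_T(w)=0$ for a root. The roots are regarded as siblings.

A \emph{rotation} detaches a vertex, with its descendants, and makes it the last child of its previous sibling. Rotations generate the Tamari order, and $S\le T$ holds if and only if every relation of $S$ is a relation of $T$ \cite{HT}. In the interval-poset of $[S,T]$, the decreasing relations are those of $S$, and the increasing relations encode $T$.

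\begin{Definition}
An \emph{$m$-forest} of size $n$ is a forest on $1,\dots,mn$ in which $v+1$ is a child of $v$ whenever $m$ does not divide $v$. Its vertices thus come in $n$ \emph{blocks}, which are descending paths of $m$ consecutive vertices. The first vertex of a block is called a \emph{head}.
\end{Definition}

The $m$-forests of size $n$ form an upper set of the Tamari order, and this upper set is the $m$-Tamari lattice \cite{BFP}. The area sequence of an $m$-forest is the sequence of the depths of its heads, the roots having depth~$0$.

\subsection{Tamari polynomials and distance}

Let $\Delta$ be the operator on polynomials in $x$ given by
\begin{equation}
\label{eq:Delta}
\Delta g:=\frac{qx\,g(qx)-g(1)}{qx-1},
\qquad\text{so that}\qquad
\Delta x^s=1+qx+\dots+(qx)^s.
\end{equation}

\begin{Definition}
\label{def:B}
Let $T$ be an $m$-forest. Put $h(c)=1$ if the vertex $c$ is a head and $h(c)=0$ otherwise. We define
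\begin{equation}
V_v:=\Delta\Bigl(\prod_{c\text{ child of }v}x^{h(c)}V_c\Bigr),
\qquad
\B_T(x):=\prod_{c\text{ root of }T}x^{h(c)}V_c .
\end{equation}
\end{Definition}

For $m=1$ and $q=1$, this is the Tamari polynomial of \cite{CP}. The extensions to all $m$ and to the distance are known in other forms \cite{BFP,CP2,Pons}. We prove the version that we need.

\begin{Proposition}
\label{prop:B}
For every $m$-forest $T$, we have
\begin{equation}
\B_T(x)=\sum_{S\le T}x^{\roots(S)}q^{\dist(S,T)},
\end{equation}
where $S$ runs over $m$-forests and $\roots(S)$ is the number of roots of $S$.
\end{Proposition}

Figure \ref{fig:example} shows the case $m=1$, $n=3$. There, the sum of the terms $q^{-\dinv(T)}\B_T(1)$ is
\[
q^{-3}+q^{-2}+3q^{-1}+3+3q+q^2+q^3,
\]
and $1,1,3,3,3,1,1$ are indeed the even Betti numbers of $K_{1,3}$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|l|}
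\hline
$T$ & area sequence & $\dinv(T)$ & $\B_T(x)$\\
\hline
\tikz[scale=0.3]{\fill (0,0) circle (6pt) (1,0) circle (6pt) (2,0) circle (6pt);}
& $0,0,0$ & $3$ & $x^3$\\
\hline
\tikz[scale=0.3]{\draw (0,0)--(0,-1);\fill (0,0) circle (6pt) (0,-1) circle (6pt) (1,0) circle (6pt);}
& $0,1,0$ & $2$ & $x^2+qx^3$\\
\hline
\tikz[scale=0.3]{\draw (1,0)--(1,-1);\fill (0,0) circle (6pt) (1,-1) circle (6pt) (1,0) circle (6pt);}
& $0,0,1$ & $1$ & $x^2+qx^3$\\
\hline
\tikz[scale=0.3]{\draw (-0.6,-1)--(0,0)--(0.6,-1);\fill (0,0) circle (6pt) (-0.6,-1) circle (6pt) (0.6,-1) circle (6pt);}
& $0,1,1$ & $1$ & $x+qx^2+q^2x^3$\\
\hline
\tikz[scale=0.3]{\draw (0,0)--(0,-1.6);\fill (0,0) circle (6pt) (0,-0.8) circle (6pt) (0,-1.6) circle (6pt);}
& $0,1,2$ & $0$ & $(1+q)x+(q+q^2)x^2+q^3x^3$\\
\hline
\end{tabular}
\caption{The five forests of size $3$ and their Tamari polynomials.}
\label{fig:example}
\end{figure}

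\begin{proof}
Let $T_v$ be the subtree of $T$ rooted at $v$. For $S\le T$, let $1+f(v)$ be the number of roots of the restriction of $S$ to the vertices of $T_v$. Then $F(S):=\sum_vf(v)$ is the number of pairs $(v,w)$ such that $w\prec v$ in $T$ and $p_S(w)<v$. We first show that $F(S)=\dist(S,T)$.

We have $F(T)=0$. If $S<S'\le T$, then $p_S(w)\le p_{S'}(w)$ for all $w$, so every pair counted for $S'$ is counted for $S$. The inequality is strict for some $w$, and the pair $(p_{S'}(w),w)$ is then counted for $S$ only. Hence $\dist(S,T)\le F(S)$.

Now suppose that $S\ne T$. Let $w$ be the smallest vertex with $p_S(w)<p_T(w)$, and let $v$ be the smallest ancestor of $w$ in $T$ such that $v>p_S(w)$. The forests $S$ and $T$ agree on the vertices smaller than $w$. So $p_S(v)=p_T(v)=p_S(w)$, and the vertices between $v$ and $w$ are descendants of $v$ in $S$. Thus $v$ is the previous sibling of $w$ in $S$. The rotation at $w$ gives a forest $S'\le T$ and removes exactly one pair, namely $(v,w)$. By induction, $\dist(S,T)\ge F(S)$.

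It remains to list the possible restrictions of $S$ to $T_v$. As in the composition of interval-posets, we first choose the restrictions to the subtrees $T_c$, for the children $c$ of $v$. There is no relation between two of these subtrees, so we obtain $\sum_c(1+f(c))$ trees side by side. We then graft an initial run of these trees on $v$, and $f(v)$ trees remain. The only constraint is that the run is nonempty when $v+1$ is in the block of $v$. In that case $v+1$ is the only child of $v$ that is not a head, and otherwise all children are heads. So $f(v)$ takes each value from $0$ to $\sum_c(h(c)+f(c))$ exactly once.

By \eqref{eq:Delta} and induction, $V_v$ counts the restrictions to $T_v$ with weight $x^{f(v)}\prod_{w\in T_v}q^{f(w)}$. The roots of $T$ are heads, and taking the product over them gives the result.
\end{proof}

The series that we have to compute is therefore
\begin{equation}
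\label{eq:Phi}
\Phi(y):=\sum_Ty^{|T|}q^{-\dinv(T)}\B_T(1)
=\sum_{S\le T}y^{|T|}q^{\dist(S,T)-\dinv(T)},
\end{equation}
where $|T|$ is the size of $T$ and the empty forest contributes $1$.

\subsection{Kronecker moduli}

A representation of the $k$-Kronecker quiver of dimension $\dd=(d,e)$ is a $k$-tuple of linear maps from a space of dimension $d$ to a space of dimension $e$. Its \emph{slope} is $d/(d+e)$. It is \emph{semistable} if no nonzero subrepresentation has a greater slope. In dimension $(n,n-1)$, semistable representations are stable, and $K_{m,n}$ is their moduli space over $\mathbb{C}$ \cite{King}. The Euler form is
\[
\langle(d,e),(d',e')\rangle:=dd'+ee'-kde'.
\]
Over the field with $Q$ elements, let $\rho_\dd$ be the number of semistable $k$-tuples of $e\times d$ matrices, divided by the order of $GL_d\times GL_e$.

\begin{Theorem}[Reineke \cite{Reineke}]
\label{thm:HN}
For every prime power $Q$ and every nonzero $\dd=(d,e)$, we have
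\begin{equation}
\label{eq:HN}
\frac{Q^{kde}}{|GL_d(\mathbb{F}_Q)|\,|GL_e(\mathbb{F}_Q)|}
=\sum Q^{-\sum_{i<j}\langle\dd_j,\dd_i\rangle}\rho_{\dd_1}\cdots\rho_{\dd_s},
\end{equation}
summed over the decompositions $\dd=\dd_1+\dots+\dd_s$ into nonzero dimension vectors of strictly decreasing slopes. Moreover,
\begin{equation}
\label{eq:Betti}
(Q-1)\rho_{(n,n-1)}=P_n(Q),\qquad\text{where}\quad P_n(Q):=\sum_ib_{2i}(K_{m,n})Q^i.
\end{equation}
\end{Theorem}

\section{Noncommutative Tamari polynomials}
\label{sec:proof}

\subsection{Words and bilinear equations}

Let $R=\mathbb{Q}[x]((q))$. We use letters $z_a$, for $a\in\mathbb{Z}$, with the relations
\begin{equation}
\label{eq:rel}
z_az_b=q\,z_bz_a\quad\text{if }0<b-a\le m,
\qquad
z_az_b=z_bz_a\quad\text{if }b-a>m.
\end{equation}
Let $\A_n$ be the set of formal sums of words $z_{a_1}\cdots z_{a_n}$ with $a_1\ge\dots\ge a_n$, whose coefficients lie in $R$ and tend to $0$ in the $q$-adic topology. Sorting a word multiplies it by a nonnegative power of $q$. So $\A:=\prod_{n\ge0}\A_n$ is a topological $R$-algebra, in which every element with constant term $1$ is invertible. We call $n$ the \emph{degree}.

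The operator $\Delta$ and the substitutions $x\mapsto qx$ and $x\mapsto1$ act on $\A$ through the coefficients. We denote by $\sigma$ the automorphism $z_a\mapsto z_{a+1}$.

Formula \eqref{eq:dinv} makes sense for any sequence of integers. We define a continuous $R$-linear map $\ev:\A\to R[[y]]$ by
\begin{equation}
\ev(z_{a_1}\cdots z_{a_n}):=y^nq^{-\dinv(a_1,\dots,a_n)}.
\end{equation}
This is compatible with \eqref{eq:rel}, because $\score(p)-\score(-p)$ is $1$ for $0<p\le m$ and $0$ for $p>m$. The symmetry $\score(p)=\score(1-p)$ gives $\score(a-b)=\score(b-(a-1))$, and hence
\begin{equation}
\label{eq:trace}
\ev(gg')=\ev\bigl(g'\,\sigma^{-1}(g)\bigr)\qquad\text{for all }g,g'\in\A.
\end{equation}

For $1\le j\le m$, a forest \emph{of type $j$} is a forest whose first $j-1$ vertices form a descending path and whose other vertices come in blocks. Only the first vertices of these full blocks are heads. The forests of type $1$ are the $m$-forests, and Definition \ref{def:B} applies to all types. Let $z_T:=z_{a_1}\cdots z_{a_n}$, where $a_1,\dots,a_n$ are the depths of the heads of $T$. We set
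\begin{equation}
\Psi_0:=1,\qquad\Psi_j:=\sum_{T\text{ of type }j}\B_T(x)\,z_T .
\end{equation}
Thus $\Phi$ is the value of $\ev(\Psi_1)$ at $x=1$.

\begin{Proposition}
\label{prop:bilinear}
For $1\le j\le m$, we have
\begin{equation}
\Psi_1=1+xz_0\,\sigma(\Delta\Psi_m)\,\Psi_1,
\qquad
\Psi_j=\sigma(\Delta\Psi_{j-1})\,\Psi_1 .
\end{equation}
\end{Proposition}

For $m=1$, setting $q=1$ and $z_a=y$ gives back the bilinear equation of \cite{Chap,CP}.

\begin{proof}
A nonempty forest consists of its first vertex, the forest of proper descendants of that vertex, and the remaining trees, which form an $m$-forest. In type $1$, the first vertex is a head and its descendants form a forest of type $m$. In type $j\ge2$, it is not a head and its descendants form a forest of type $j-1$. In both cases, the first vertex applies $\Delta$ to the polynomial of its descendants and increases their depths by one. The second equation is trivial for $j=1$.
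\end{proof}

\subsection{The divided difference as a conjugation}

For $a\ge0$, put $u_a:=q^az_a$. For $j\ge0$, we define two elements of $\A$:
\begin{align}
G_j(x)&:=\sum x^su_{a_1}\cdots u_{a_s}
&&(a_1<j,\quad a_{i+1}\le a_i+m),\\
D_j(x)&:=\sum(-x)^su_{a_1}\cdots u_{a_s}
&&(a_1\ge j,\quad a_{i+1}>a_i+m).
\end{align}
Both sums run over sequences of nonnegative integers and include the empty sequence. Looking at the first letter gives
\begin{equation}
\label{eq:first}
G_j=1+x\sum_{0\le a<j}u_aG_{a+m+1},
\qquad
D_j=D_{j+1}-xu_jD_{j+m+1}.
\end{equation}
The first system determines the $G_j$ degree by degree. By the second one, the elements $D_jD_0^{-1}$ also solve it. Therefore
\begin{equation}
\label{eq:GD}
G_j=D_jD_0^{-1}.
\end{equation}

We also need the quantum dilogarithm
\begin{equation}
\label{eq:E}
E(u):=\sum_{s\ge0}\frac{q^su^s}{(q)_s},
\qquad\text{which satisfies}\qquad E(u)=(1-u)E(u/q),
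\end{equation}
and the two products
\begin{equation}
Z:=\cdots E(u_2)E(u_1)E(u_0),
\qquad
Z^*:=\cdots E(u_2)E(u_1)E(u_0/q).
\end{equation}

These objects are borrowed from other subjects. Identity \eqref{eq:GD} is an inversion formula for heaps of pieces \cite{Viennot}. Products of quantum dilogarithms of $q$-commuting letters are evolution operators in lattice integrable systems \cite{FV}, and series like $D_0$ are the transfer matrices of free parafermion chains \cite{Fendley,AP}. The next proposition can be seen as a noncommutative Christoffel transformation.

\begin{Proposition}
\label{prop:conj}
For $0\le j\le m$, let $C_j(x):=z_{j-m-1}G_j(x)$. Then
\begin{equation}
\label{eq:conj}
Z\,C_j(qx)\,Z^{-1}=\Delta C_j .
\end{equation}
Moreover, $G_1(1)\,Z=Z^*$.
\end{Proposition}

\begin{proof}
For $r\ge0$, write $\Ad_r(g)=E(u_r)\,g\,E(u_r)^{-1}$. By \eqref{eq:rel} and \eqref{eq:E},
\begin{equation}
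\label{eq:Ad}
\Ad_r(z_a)=
\begin{cases}
(1-u_r)\,z_a&\text{if }r<a\le r+m,\\
z_a\,(1-u_r)^{-1}&\text{if }r-m\le a<r,\\
z_a&\text{otherwise.}
\end{cases}
\end{equation}
So $\Ad_r$ fixes $D_{r+m+1}$. Let $r<j\le r+m+1$. In each term of $D_j-D_{r+m+1}$, the first index lies between $r+1$ and $r+m$, and all other indices exceed $r+m$. Hence $\Ad_r$ multiplies this difference on the left by $1-u_r$, that is,
\begin{equation}
\label{eq:AdDj}
\Ad_r(D_j)=(1-u_r)D_j+u_rD_{r+m+1}.
\end{equation}
Taking $j=r+1$ and using \eqref{eq:first}, we get
\begin{equation}
\label{eq:AdDr}
\Ad_r(D_r)=(1-u_r)D_{r+1}+(1-x)u_rD_{r+m+1}.
\end{equation}
For $r-m-1\le i<r$, put
\[
J_{i,r}:=z_i\bigl((x-1)D_{i+m+1}+D_r\bigr).
\]
Equations \eqref{eq:Ad}, \eqref{eq:AdDj} and \eqref{eq:AdDr} give
\begin{equation}
\label{eq:AdJ}
\Ad_r(D_r)=D_{r+1}-q^rJ_{r,r+1},
\qquad
\Ad_r(J_{i,r})=J_{i,r+1}\quad\text{if }i\ge r-m.
\end{equation}
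In the second identity, the two terms $u_rD_{r+m+1}$ cancel, and then so do the factors $(1-u_r)^{-1}$ and $1-u_r$.

Let $Z_r:=\cdots E(u_{r+1})E(u_r)$. We claim that for $r\ge0$ and $r-m-1\le i<r$,
\begin{equation}
\label{eq:claim}
Z_rD_rZ_r^{-1}=D_r,
\qquad
Z_rJ_{i,r}Z_r^{-1}=xz_iD_{i+m+1}.
\end{equation}
Replace $u_a$ by $0$ for all $a>N$. By continuity, it is enough to prove \eqref{eq:claim} after this replacement, for every $N$. It is then trivial for $r>N$, while \eqref{eq:AdJ} still holds for $r\le N$. We proceed by downward induction on $r$. Since $Z_r=Z_{r+1}E(u_r)$, the claim for $r+1$ and \eqref{eq:AdJ} give
\[
Z_rD_rZ_r^{-1}=D_{r+1}-xu_rD_{r+m+1}=D_r,
\]
as well as the second identity for $i\ge r-m$. For $i=r-m-1$, we have $J_{i,r}=xz_iD_r$, and both $z_i$ and $D_r$ commute with $Z_r$. This proves the claim.

Now take $r=0$ and $i=j-m-1$. We multiply the second identity of \eqref{eq:claim} on the right by $D_0^{-1}$, which commutes with $Z$. By \eqref{eq:GD}, we obtain
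\[
(x-1)\,ZC_j(x)Z^{-1}+Zz_iZ^{-1}=xC_j(x).
\]
At $x=1$, this says that $Zz_iZ^{-1}=C_j(1)$. Inserting this value and replacing $x$ by $qx$ gives \eqref{eq:conj}.

For $j=1$, we have found that $Zz_{-m}=z_{-m}G_1(1)Z$. On the other hand, $Zz_{-m}=z_{-m}Z^*$ by \eqref{eq:rel}. Left multiplication by a letter is injective, so $G_1(1)Z=Z^*$.
\end{proof}

The series $G_1$ only lists the upper ends $T$. Repeating the conjugation, with a shift at each step, rebuilds their Tamari polynomials one level at a time.

\begin{Proposition}
\label{prop:quotient}
We have $\Phi(y)=\ev(Z^*)/\ev(Z)$.
\end{Proposition}

\begin{proof}
Let $\Theta(g):=Z\sigma^{-1}(g)Z^{-1}$. This is an automorphism of the $R$-algebra $\A$. It commutes with $\Delta$, since $Z$ does not involve $x$. By \eqref{eq:trace},
\begin{equation}
\label{eq:invariance}
\ev(gZ)=\ev\bigl(Z\sigma^{-1}(g)\bigr)=\ev\bigl(\Theta(g)Z\bigr).
\end{equation}

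Cutting a sequence just before its first $0$, or at its end if it has none, gives $G_j=\sigma(G_{j-1}(qx))\,G_1$ for $j\ge1$. Together with $G_1=1+xz_0G_{m+1}$, this shows that for $1\le j\le m$,
\[
\sigma^{-1}(G_1)=\bigl(1-xC_m(qx)\bigr)^{-1},
\qquad
\sigma^{-1}(C_j)=C_{j-1}(qx)\,\sigma^{-1}(G_1).
\]
Proposition \ref{prop:conj} then gives
\[
\Theta(G_1)=(1-x\,\Delta C_m)^{-1},
\qquad
\Theta(C_j)=(\Delta C_{j-1})\,\Theta(G_1).
\]
Put $g^{(r)}:=\sigma^r\Theta^r(G_1)$ and $c_j^{(r)}:=\sigma^r\Theta^r(C_j)$. Letters of index less than $-m$ commute with $Z$, so $c_0^{(r)}=z_{-m-1}$ for all $r$. Applying $\sigma^{r+1}\Theta^r$ to the last two identities, we get
\begin{equation}
\label{eq:iteration}
g^{(r+1)}=\bigl(1-x\,\sigma(\Delta c_m^{(r)})\bigr)^{-1},
\qquad
c_j^{(r+1)}=\sigma(\Delta c_{j-1}^{(r)})\,g^{(r+1)}.
\end{equation}
By Proposition \ref{prop:bilinear}, the elements $g=\Psi_1$ and $c_j=z_{j-m-1}\Psi_j$ form a fixed point of this iteration.

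Suppose that $g^{(r)}$ and $g$ agree in degrees less than $d$ for all large $r$. This is true for $d=0$. The elements $c_j^{(r)}$ and $c_j$ have no constant term. So, by induction on $j$ in \eqref{eq:iteration}, they agree in degrees at most $d$ for all large $r$. The same then holds for $g^{(r+1)}$ and $g$. Thus, in each degree, $g^{(r)}$ is eventually equal to $\Psi_1$.

Fix $d$. For large $r$, equation \eqref{eq:invariance} now gives
\[
\ev(G_1Z)=\ev\bigl(\sigma^{-r}(g^{(r)})Z\bigr)
\equiv\ev\bigl(\sigma^{-r}(\Psi_1)Z\bigr)\pmod{y^d}.
\]
The series $\Psi_1$ has finitely many words of degree less than $d$. For large $r$, the shift $\sigma^{-r}$ brings all their indices below $-m$. All indices in $Z$ are nonnegative, and $\score(p)=0$ for $p\le-m$. So the right-hand side is $\ev(\Psi_1)\ev(Z)$ modulo $y^d$. As $d$ is arbitrary, $\ev(G_1Z)=\ev(\Psi_1)\ev(Z)$. We conclude by setting $x=1$ and using $G_1(1)Z=Z^*$.
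\end{proof}

\subsection{Schur functions and enumeration}

For a partition $\lambda$, let $c(\lambda):=\sum_{(i,j)\in\lambda}(j-i)$ be the sum of its contents. We write $\bar s_\lambda$ and $\bar s_{\lambda/1}$ for the values of the Schur function $s_\lambda$ and of the skew Schur function $s_{\lambda/(1)}$ at $(1,q,q^2,\dots)$. They are rational functions of $q$. We set
\begin{equation}
\Omega_0:=\sum_\lambda(qy)^{|\lambda|}q^{kc(\lambda)}\,\bar s_\lambda^{\,2},
\qquad
\Omega_1:=\sum_{\lambda\ne\emptyset}(qy)^{|\lambda|}q^{kc(\lambda)}\,\bar s_{\lambda/1}\,\bar s_\lambda .
\end{equation}

To compare these series with $Z$, we use a formula for the operator $\nabla$ of \cite{BGHT}, whose two parameters we call $q_1$ and $q_2$. Brackets denote plethystic substitution, $e_n$ is the elementary symmetric function, $X=\xi_1+\xi_2+\cdots$, and $\chi$ is the indicator of a condition. The following statement is \cite[Theorem A]{CM}, with the second alphabet reduced to the single letter $1$.

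\begin{Theorem}[Carlsson--Mellit]
\label{thm:CM}
For $k,n\ge1$, we have
\begin{equation}
\label{eq:CM}
\nabla^ke_n\Bigl[\frac{X}{(1-q_1)(1-q_2)}\Bigr]
=\sum\frac{q_1^{\,d(a,\ell)}\,q_2^{\,a_1+\dots+a_n}}{\prod_{j,l}(q_1)_{\nu_{j,l}}}\,\xi_{\ell_1}\cdots\xi_{\ell_n}.
\end{equation}
The sum runs over integers $a_1\ge\dots\ge a_n\ge0$ and labels $\ell_1,\dots,\ell_n\ge1$ such that $\ell_i\le\ell_{i+1}$ whenever $a_i=a_{i+1}$. Here $\nu_{j,l}$ is the number of indices $i$ with $(a_i,\ell_i)=(j,l)$, and
\[
d(a,\ell):=\sum_{i<j}\max\bigl(0,\;k-1-(a_i-a_j)+\chi(\ell_i>\ell_j)\bigr).
\]
\end{Theorem}

We need two standard properties of $\nabla$ \cite{GH,BGHT}. Its matrix in the Schur basis is polynomial in $q_1$ and $q_2$. For $q_1=1/q$ and $q_2=q$, it multiplies $s_\lambda[X/(1-q)]$ by $q^{c(\lambda)}$.

\begin{Proposition}
\label{prop:tamari-side}
We have
\begin{equation}
\Phi(y)=1+\frac{1-q}{q}\,\frac{\Omega_1}{\Omega_0}.
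\end{equation}
\end{Proposition}

\begin{proof}
Let $\nu=(\nu_0,\nu_1,\dots)$ run over the finitely supported sequences of nonnegative integers, and put $\nu_j=0$ for $j<0$. Let $\theta(p):=\max(0,m+1-|p|)$. The words in the expansion of $Z$ are already sorted, so $\ev(Z)=\sum_\nu W(\nu)$, where
\[
W(\nu):=q^{-\sum_{a>b}\theta(a-b)\nu_a\nu_b}\prod_{j\ge0}\frac{(q^{j+1}y)^{\nu_j}\,q^{-m\binom{\nu_j}2}}{(q)_{\nu_j}} .
\]
For $j\ge0$, we define
\begin{align*}
\alpha_j&:=\sum_\nu W(\nu)\,(q^{-\nu_j}-1)\,q^{-\nu_{j+1}-\dots-\nu_{j+m+1}},\\
\beta_j&:=\sum_\nu W(\nu)\,(q^{-\nu_j}-1)\,q^{-\nu_{j-1}-\dots-\nu_{j-m-1}}.
\end{align*}
Note that $\beta_0=\ev(Z^*)-\ev(Z)$.

We first relate $\alpha_j$ and $\beta_{j+1}$. If $\nu'$ is obtained from $\nu$ by adding $1$ to $\nu_j$, then
\[
W(\nu')\,(q^{-\nu'_j}-1)=q^jy\,W(\nu)\,q^{-\sum_b\theta(b-j)\nu_b}.
\]
With $\varphi(p):=\theta(p)+\chi(1\le p\le m+1)$, it follows that
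\[
\alpha_j=q^jy\sum_\nu W(\nu)\,q^{-\sum_b\varphi(b-j)\nu_b},
\qquad
\beta_j=q^jy\sum_\nu W(\nu)\,q^{-\sum_b\varphi(j-b)\nu_b}.
\]
Since $\varphi(p)=\varphi(1-p)$, we obtain
\begin{equation}
\label{eq:shift}
\beta_{j+1}=q\,\alpha_j.
\end{equation}

We now set $q_1=1/q$ and $q_2=q$ in \eqref{eq:CM}. This is legitimate: after multiplication by $(q_1)_n$, the right-hand side is a power series in $q_2$ whose coefficients are polynomials in $q_1$ of bounded degree. We multiply by $(-y)^n$ and sum over $n\ge0$. As $(1-q_1)(1-q_2)=-(1-q)^2/q$, the Cauchy identity turns the left-hand side into
\begin{equation}
\label{eq:left}
\sum_\lambda(qy)^{|\lambda|}q^{kc(\lambda)}\,\bar s_\lambda\;s_\lambda\Bigl[\frac X{1-q}\Bigr].
\end{equation}

On the right-hand side, let $\nu_j$ be the number of $a_i$ equal to $j$. We have $k-1=m+1$ and $(q_1)_s=(-1)^sq^{-s(s+1)/2}(q)_s$. So the term in which all labels are equal has coefficient $W(\nu)$. Taking $X=1$, we get
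\begin{equation}
\label{eq:Omega0}
\ev(Z)=\Omega_0.
\end{equation}

Next take $\xi_1=1$, $\xi_2=\xi$ and the other variables zero, and extract the coefficient of $\xi$. In \eqref{eq:left}, it is $\Omega_1/(1-q)$. On the right-hand side, exactly one index $i$ has label $2$, say with $a_i=j$. Compared with $W(\nu)$, the change in the denominator gives the factor
\[
\frac{1-q_1^{\nu_j}}{1-q_1}=\frac{q\,(q^{-\nu_j}-1)}{1-q},
\]
and $d(a,\ell)$ increases by $\nu_{j-1}+\dots+\nu_{j-m-1}$. Hence $\Omega_1=q\sum_j\beta_j$. If we take $\xi_1=\xi$ and $\xi_2=1$ instead, \eqref{eq:left} is unchanged, while $d(a,\ell)$ increases by $\nu_{j+1}+\dots+\nu_{j+m+1}$. Hence also $\Omega_1=q\sum_j\alpha_j$. Summing \eqref{eq:shift} over $j$, we find
\[
\beta_0=\sum_j\beta_j-q\sum_j\alpha_j=\frac{1-q}{q}\,\Omega_1 .
\]
By Proposition \ref{prop:quotient} and \eqref{eq:Omega0}, we have $\Phi=1+\beta_0/\Omega_0$, and the result follows.
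\end{proof}

\subsection{Main result}

The same quotient appears on the side of Kronecker moduli. Sums like $\Omega_0$ are known as partition functions of local curves \cite{BP}, and local curves have been related to scattering diagrams through Gromov--Witten theory \cite{GNS}. Here a direct matrix computation is enough.

\begin{Proposition}
\label{prop:kronecker-side}
We have
\begin{equation}
\label{eq:kronecker}
\sum_{n\ge1}q^{m\binom n2}P_n(1/q)\,y^n=\frac{1-q}{q}\,\frac{\Omega_1}{\Omega_0}.
\end{equation}
\end{Proposition}

Theorem \ref{thm:main} follows at once from this proposition. Indeed, we compare the coefficients of $y^n$ in \eqref{eq:kronecker} and in Proposition \ref{prop:tamari-side}, using \eqref{eq:Phi}. With $Q=1/q$, this gives
\[
P_n(Q)=\sum_{S\le T,\ |T|=n}Q^{m\binom n2+\dinv(T)-\dist(S,T)}.
\]

\begin{proof}[Proof of Proposition \ref{prop:kronecker-side}]
The coefficients of $y^n$ on both sides are rational functions of $q$. So we may assume that $q=1/Q$ for a prime power $Q$. We work with power series in two variables $\qa$ and $\qb$ such that $\qa\qb=q^k\qb\qa$. The monomials
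\[
M_{(d,e)}:=q^{-\binom d2-\binom e2}\qa^d\qb^e
\qquad\text{satisfy}\qquad
M_\dd M_{\dd'}=q^{\langle\dd',\dd\rangle}M_{\dd+\dd'}.
\]
The left-hand side of \eqref{eq:HN} is $q^{d^2+e^2-kde}/((q)_d(q)_e)$. Multiplying it by $M_{(d,e)}$ and summing over $d,e\ge0$, we obtain
\begin{equation}
\label{eq:H}
H:=\Bigl(\sum_{e\ge0}\epsilon_e\qb^e\Bigr)\Bigl(\sum_{d\ge0}\epsilon_d\qa^d\Bigr),
\qquad\text{where}\quad
\epsilon_d:=\frac{q^{d(d+1)/2}}{(q)_d}.
\end{equation}
The number $\epsilon_d$ is the $d$th elementary symmetric function of $(q,q^2,\dots)$. We put $\epsilon_d=0$ for $d<0$.

By \eqref{eq:HN}, $H$ is also the sum of all products $\rho_{\dd_1}M_{\dd_1}\cdots\rho_{\dd_s}M_{\dd_s}$ with strictly decreasing slopes. We separate the slopes greater than $1/2$ from the others. This gives $H=UL$, where $U-1$ contains only monomials with $d>e$, and $L$ contains only monomials with $d\le e$.

We represent $\qa$ and $\qb$ by matrices indexed by $\mathbb{Z}$, whose only nonzero entries are
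\[
\qa_{i-1,i}=yq^{ki-1},\qquad\qb_{i,i-1}=1.
\]
The relation $\qa\qb=q^k\qb\qa$ holds. The matrix of $M_{(d,e)}$ is divisible by $y^d$ and supported on the entries $(i,i+d-e)$. So every power series in $\qa$ and $\qb$ gives a matrix over $\mathbb{Q}[[y]]$, in a way that respects products. The matrix $U$ is upper unitriangular and the matrix $L$ is lower triangular.

Each factor in a term of $U$ has $d-e\ge1$, so the terms with $d-e=1$ have a single factor. The entry $(-1,0)$ of $M_{(n,n-1)}$ is
\[
q^{-(n-1)^2}\prod_{i=0}^{n-1}yq^{ki-1}=y^nq^{m\binom n2-1}.
\]
With \eqref{eq:Betti}, this gives
\begin{equation}
\label{eq:U}
U_{-1,0}=\frac1{1-q}\sum_{n\ge1}q^{m\binom n2}P_n(1/q)\,y^n .
\end{equation}

We now express this entry through minors of $H$. Fix $N\ge1$ and work modulo $y^{N+1}$. Let $J=\{0,1,\dots,N-1\}$ and $I=\{-1\}\cup\{1,\dots,N-1\}$. Since $U^{-1}H$ is lower triangular, we have
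\[
H_{-1,j}+\sum_{i\ge0}(U^{-1})_{-1,i}\,H_{i,j}=0\qquad\text{for }j\ge0.
\]
Here $(U^{-1})_{-1,0}=-U_{-1,0}$, and $(U^{-1})_{-1,i}$ is divisible by $y^{i+1}$. So, on the columns of $J$, row $-1$ of $H$ is $U_{-1,0}$ times row $0$ plus a combination of rows $1,\dots,N-1$. Therefore
\begin{equation}
\label{eq:minors}
\det H_{I,J}\equiv U_{-1,0}\,\det H_{J,J}\pmod{y^{N+1}}.
\end{equation}

By \eqref{eq:H}, the entries of $H$ are
\[
H_{i,j}=\sum_{l\le\min(i,j)}\epsilon_{i-l}\,\epsilon_{j-l}\prod_{s=l+1}^jyq^{ks-1}.
\]
Modulo $y^{N+1}$ this sum is finite, and we apply the Cauchy--Binet formula. The intermediate sets $l_1<\dots<l_N<N$ are given by $l_i=i-1-\mu_i$, where $\mu$ is a partition with at most $N$ parts. Let $\lambda$ be the conjugate of $\mu$. The products over $s$ factor out of the rows and columns, and contribute
\[
\prod_{i=1}^N\prod_{j=1}^{\mu_i}yq^{k(i-j)-1}=(y/q)^{|\lambda|}q^{kc(\lambda)}.
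\]
By the dual Jacobi--Trudi identity, the determinant of the entries $\epsilon_{j-l_i}$ is $s_\lambda(q,q^2,\dots)=q^{|\lambda|}\bar s_\lambda$ when $j$ runs over $J$. It is $q^{|\lambda|-1}\bar s_{\lambda/1}$ when $j$ runs over $I$. Every partition of size at most $N$ occurs, so
\[
\det H_{J,J}\equiv\Omega_0,\qquad\det H_{I,J}\equiv\Omega_1/q\pmod{y^{N+1}}.
\]
As $N$ is arbitrary, \eqref{eq:minors} gives $U_{-1,0}=\Omega_1/(q\Omega_0)$. Together with \eqref{eq:U}, this proves \eqref{eq:kronecker}.
\end{proof}

\section{Final comments}
\label{sec:final}

\subsection{Symmetry and unimodality}

Theorem \ref{thm:main} can also be read from geometry to combinatorics. Poincar\'e duality and the hard Lefschetz theorem apply to $K_{m,n}$. They show that the distribution of $\dist(S,T)-\dinv(T)$ on the intervals of size $n$ is symmetric about $0$ and unimodal. For instance, for $m=2$ and $n=3$, the $58$ intervals take the values $-6,\dots,6$ with multiplicities
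\[
1,\ 1,\ 3,\ 4,\ 7,\ 8,\ 10,\ 8,\ 7,\ 4,\ 3,\ 1,\ 1.
\]
We have no combinatorial proof of this unimodality.

\subsection{Interval-posets and cells}

For $m=1$, interval-posets suggest a simpler candidate: the number of decreasing relations minus the number of increasing relations. Reversing the labels shows that it is symmetric, and a direct calculation shows that it has the right distribution for $n\le4$. It fails for $n=5$. Its values $-10,\dots,0$ then have multiplicities
\[
1,\ 1,\ 3,\ 5,\ 10,\ 14,\ 23,\ 30,\ 42,\ 45,\ 51,
\]
whereas the Betti numbers $b_0,b_2,\dots,b_{20}$ of $K_{1,5}$ are
\[
1,\ 1,\ 3,\ 5,\ 10,\ 14,\ 23,\ 30,\ 41,\ 46,\ 51.
\]

Our proof compares generating functions and does not attach a subvariety to an interval. It would be interesting to construct an affine cell of $K_{m,n}$ directly from each interval-poset, with the dimension given by Theorem~\ref{thm:main}.

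\end{document}
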